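\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Reconstruction with Missing Cards\\ and Scissors Congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Tutte, the $n$ vertex-deleted subgraphs (cards) of a graph determine its characteristic polynomial. We prove that any $n-1$ cards suffice when $n\ge 7$. More generally, any $n-L$ cards suffice once the numbers of walks and of closed walks of each length up to $4L+1$ are known. We also prove the geometric reconstruction conjecture for simplices up to cutting: in every dimension $d\ge2$, two simplices with congruent facets are scissors congruent.
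\end{abstract}

\section{Introduction}

Let $A$ be a real symmetric matrix of order $n$. Its $i$-th \emph{card} $A_i$ is what remains when row $i$ and column $i$ are removed. We identify a graph with its adjacency matrix, so that its cards are its vertex-deleted subgraphs.

\begin{defn}
Two real symmetric matrices $A$ and $B$ of order $n$ \emph{share $n-L$ cards} if their indices can be numbered so that $A_i$ and $B_i$ are permutation similar for $1\le i\le n-L$. When $L=0$ they are \emph{hypomorphic}. We always use such a numbering.
\end{defn}

He \cite{he1} studied the following matrix form of the Kelly--Ulam conjecture.

\begin{conj}\label{rc}
Hypomorphic real symmetric matrices of order $n\ge3$ are permutation similar.
\end{conj}

Read through Gram matrices, the conjecture says that a simplex is determined by the congruence classes of its facets. One of the few results that hold in complete generality is due to Tutte \cite{tu}. Write $\one$ for the column vector of ones and $J=\one\one^t$.

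\begin{thm}[Tutte]\label{tutte}
If $A$ and $B$ are hypomorphic and $n\ge3$, then
\begin{equation}\label{cosp}
\det(A-\lambda I+tJ)=\det(B-\lambda I+tJ)\qquad(\lambda,t\in\mathbb R).
\end{equation}
\end{thm}

For graphs, (\ref{cosp}) implies that the two graphs are cospectral, and so are their complements. Godsil and McKay \cite{gm} deduced from it that the vectors $A^k\one$ are reconstructible. It follows that a graph is reconstructible if these vectors span a space of dimension at least $n-1$. He \cite{he1,he2} reached Theorem \ref{tutte} and related facts on eigenvectors by comparing solid angles. Hagos \cite{ha} showed that the characteristic polynomials of the cards and their complements are enough, and Spier \cite{sp} showed that some of their coefficients can be discarded. All of these results use every card.

With cards missing, the usual proof of Kelly's counting lemma fails, and far less is known. The number of edges is determined by $n-1$ cards for $n\ge7$ (Myrvold \cite{my}). For large $n$ it is determined by $n-2$ cards \cite{bf}, and even by $n-c\sqrt n$ cards \cite{ggs}. There are also results on connectedness \cite{bbfm}, and on degree sequences and clique counts \cite{gj}. In the other direction, Ivanov \cite{iv} has constructed nonisomorphic graphs that share an arbitrarily large fraction of their cards. We know of no earlier result that recovers the spectrum of an arbitrary graph from an incomplete deck.

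Our main result is that a missing card can be replaced by four low moments of each of two kinds.

\begin{thm}[Main Theorem]\label{main}
Let $0\le L<n$, and let $A$ and $B$ be real symmetric matrices of order $n$ that share $n-L$ cards. Suppose that
\begin{equation}\label{mom}
\tr A^k=\tr B^k,\qquad \one^tA^k\one=\one^tB^k\one\qquad(1\le k\le 4L+1).
\end{equation}
Then
\begin{enumerate}
\item the identity (\ref{cosp}) holds;
\item $(A^k\one)_i=(B^k\one)_i$ for all $k\ge0$ and $i\le n-L$;
\item for each real $\mu$, the orthogonal projections of $\one$ onto $\ker(A-\mu I)$ and onto $\ker(B-\mu I)$ agree in their first $n-L$ coordinates.
\end{enumerate}
\end{thm}

Here $L$ may be proportional to $n$. The bound $4L+1$ cannot in general be lowered to $L-1$, as an example in Section \ref{proofs} shows. For $L=0$ and $n\ge3$ the hypothesis (\ref{mom}) is automatic, so we obtain a short proof of Theorem \ref{tutte}.

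For graphs with one card missing, no moments are needed.

\begin{thm}\label{onecard}
Let $A$ and $B$ be graphs on $n\ge7$ vertices that share $n-1$ cards. Then (\ref{cosp}) holds and $A^k\one=B^k\one$ for all $k$. If the vectors $A^k\one$ and the indicator vectors of the degree classes of $A$ together span a space of dimension at least $n-1$, then $A=B$.
\end{thm}

So the theorem of Tutte and the criterion of Godsil and McKay both survive the loss of an arbitrary card. For more missing cards we have the following. Call a graph $C$ \emph{controllable} if the vectors $C^k\one$ span the whole space.

\begin{cor}\label{graphs}
Let $A$ and $B$ be graphs on $n$ vertices that share $n-L$ cards, where $1\le L<n$. Then (\ref{cosp}) holds in each of the following cases.
\begin{enumerate}
\item $A$ and $B$ contain equally many copies of every connected graph with at most $4L+2$ vertices.
\item $A$ has maximum degree $\Delta$, and $L(4L+2)(\Delta+1)^{4L+1}<n-5L-2$.
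\end{enumerate}
In either case, if one of the shared cards is controllable, then $A$ and $B$ are isomorphic.
\end{cor}

Thus the spectrum of a large graph of bounded degree survives the loss of any $c\log n$ cards, where $c>0$ depends only on the degree bound.

With all the cards present, the conclusion of Tutte's theorem can be strengthened instead. That theorem implies that simplices with congruent facets have equal volume. We prove that they can be assembled from the same pieces.

\begin{thm}\label{scissors}
Let $n\ge3$.
\begin{enumerate}
\item Two Euclidean simplices with $n$ vertices whose facets are congruent in pairs are scissors congruent.
\item If two bases of $\mathbb R^n$ have hypomorphic Gram matrices, then the cones they span meet the unit sphere in scissors congruent simplices. In particular, the two cones have the same solid angle.
\item Let $A$ and $B$ be hypomorphic of order $n$, and let $y$ be uniform on the simplex $\{y\ge0:\one^ty=1\}$. Then $(y^tAy,\,y^ty)$ and $(y^tBy,\,y^ty)$ have the same distribution.
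\end{enumerate}
\end{thm}

At the end of \cite{he1}, He suggests that the solid angle, as a function of the Gram matrix, is related to Tutte's reconstructible functions. Part 2 shows that it is itself reconstructible.

Conjecture \ref{rc} remains open. We are also unable to remove the hypothesis (\ref{mom}) for arbitrary graphs when $L\ge2$. The Main Theorem reduces that problem to counting connected subgraphs with at most $4L+2$ vertices.

The paper is arranged as follows. Section \ref{geom} cuts a simplicial cone into pyramids, using the axis that He introduced. Section \ref{pert} records what a single shared card says about walks. The identity behind it is the one used in \cite{gm,ha}. Section \ref{comp} contains the new step: we test that identity against two vectors that vanish at the missing indices, and obtain incompatible answers. Section \ref{proofs} completes the proofs. Apart from standard linear algebra, we rely only on Myrvold's theorem, for Theorem \ref{onecard}, and on Zylev's theorem, for Theorem \ref{scissors}.

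\section{Notations}

Vectors are real columns, and $(\,,)$ is the standard inner product. For a list $U=(u_1,\dots,u_n)$ of vectors, $\conv U$ is its convex hull and $\cone U$ is the set of its nonnegative combinations. We write $U_i$ for the list with $u_i$ omitted. The indicator function of a set $P$ is $[P]$.

For a symmetric matrix $A$ we use the formal power series
\begin{align*}
\varphi_A&=\det(I-xA), & Z_A&=(I-xA)^{-1}\one=\sum_{k\ge0}x^kA^k\one,\\
r_{A,i}&=\bigl((I-xA)^{-1}\bigr)_{ii}, & N_A&=\one^tZ_A=\sum_{k\ge0}x^k\,\one^tA^k\one .
\end{align*}
The $i$-th coordinate of $Z_A$ is $Z_{A,i}$. The series $\varphi_A$, $r_{A,i}$ and $Z_{A,i}$ have constant term $1$. The order $\ord g$ of a series $g$ is the least exponent with a nonzero coefficient, and $\ord0=\infty$.

\section{Geometric Interpretation}\label{geom}

\begin{defn}
Two polytopes of the same dimension, in Euclidean space or in a sphere, are \emph{scissors congruent} if they can be cut into finitely many polytopes with disjoint interiors that are congruent in pairs.
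\end{defn}

We use Zylev's theorem in the following form; see \cite[Chapter 1]{sah} and \cite[Chapter 2]{du}. Let $P$ and $Q$ be full-dimensional polytopes in a Euclidean space or a sphere. Suppose that, almost everywhere,
$$[P]-[Q]=\sum_j\varepsilon_j\bigl([P_j]-[g_jP_j]\bigr)$$
for finitely many simplices $P_j$, isometries $g_j$ and signs $\varepsilon_j$. Then $P$ and $Q$ are scissors congruent.

\begin{lem}\label{pyr}
Let $U$ be a basis of $\mathbb R^n$ and let $c=\sum z_iu_i$, where some $z_i$ is positive. Outside finitely many hyperplanes through the origin,
$$[\cone U]=\sum_{i:\,z_i\ne0}\sgn(z_i)\,[\cone(c,U_i)].$$
\end{lem}
Proof: Let $p=\sum y_iu_i$. We may assume that all $y_i$ are nonzero and that the ratios $y_i/z_i$ with $z_i\ne0$ are distinct. Follow the ray $p-sc$, $s\ge0$, whose coordinates are $y_i-sz_i$. It meets the boundary of $\cone U$ in one facet at a time, and it misses the facets with $z_i=0$.

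For $z_i\neq0$, the ray meets the facet $\cone U_i$ exactly when $p\in\cone(c,U_i)$. It leaves the cone there if $z_i>0$ and enters it if $z_i<0$. Since some $z_i$ is positive, the ray ends up outside the cone. Hence the number of exits minus the number of entries is $[\cone U](p)$. Q.E.D.

\begin{lem}\label{cut}
Let $U$ and $V$ be bases of $\mathbb R^n$, $n\ge2$, whose Gram matrices $A$ and $B$ are hypomorphic. Suppose that $A^{-1}\one=B^{-1}\one$. Then
\begin{enumerate}
\item $\conv U$ and $\conv V$ are scissors congruent;
\item $\cone U$ and $\cone V$ meet the unit sphere in scissors congruent simplices;
\item $\int_{\conv U}f(\|p\|^2)\,dp=\int_{\conv V}f(\|p\|^2)\,dp$ for every continuous $f$.
\end{enumerate}
\end{lem}
Proof: Put $z=A^{-1}\one$, $c=\sum z_iu_i$ and $c'=\sum z_iv_i$. Then
$$(c,u_j)=(c',v_j)=1\quad\hbox{for all }j,\qquad \|c\|^2=\|c'\|^2=\one^tz>0 .$$
In particular some $z_i$ is positive. After applying an orthogonal map to $V$ we may assume that $c'=c$.

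Let $z_i\ne0$. Then $(c,U_i)$ is a basis. Since $A_i$ and $B_i$ are permutation similar, this basis has the same Gram matrix as $(c,V_i)$, once $V_i$ is suitably reordered. So there is an orthogonal map $g_i$ that fixes $c$ and carries $U_i$ onto $V_i$. With $K_i=\cone(c,U_i)$, Lemma \ref{pyr} gives
\begin{equation}\label{diff}
[\cone U]-[\cone V]=\sum_{i:\,z_i\ne0}\sgn(z_i)\bigl([K_i]-[g_iK_i]\bigr)
\end{equation}
outside finitely many hyperplanes through the origin.

Restricting (\ref{diff}) to the unit sphere and applying Zylev's theorem proves part 2. Now restrict it to the hyperplane $H=\{p:(c,p)=1\}$, which every $g_i$ preserves. The two cones meet $H$ in $\conv U$ and $\conv V$. The cone $K_i$ meets $H$ in the simplex $\conv(c/\|c\|^2,U_i)$. Zylev's theorem gives part 1. For part 3, multiply (\ref{diff}) by $f(\|p\|^2)$ and integrate over $H$. Q.E.D.

\section{Perturbation by $J$}\label{pert}

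Since $J$ has rank one, putting $x=1/\lambda$ gives
$$\det(A-\lambda I+tJ)=(-\lambda)^n\,\varphi_A(x)\bigl(1-txN_A(x)\bigr).$$
So (\ref{cosp}) is equivalent to the two equations $\varphi_A=\varphi_B$ and $N_A=N_B$.

Fix symmetric matrices $A$ and $B$ of order $n$. We measure the failure of (\ref{cosp}) by
$$h=\sqrt{\varphi_A/\varphi_B},\qquad E=N_B-N_A=\sum_kE_kx^k,$$
where $h$ is the square root with constant term $1$. Put
$$\alpha=\ord(h-1),\qquad\beta=\ord E .$$
Then (\ref{cosp}) says that $\alpha=\beta=\infty$. We have
$$2\log h=\sum_{k\ge1}\frac{\tr B^k-\tr A^k}{k}\,x^k ,$$
so $\alpha$ is the least $k$ with $\tr A^k\ne\tr B^k$. Likewise $\beta$ is the least $k$ with $\one^tA^k\one\ne\one^tB^k\one$.

\begin{lem}\label{card}
If $A_i$ and $B_i$ are permutation similar, then $r_{B,i}=h^2r_{A,i}$ and
\begin{equation}\label{square}
Z_{B,i}^2=h^2\bigl(Z_{A,i}^2+E\,r_{A,i}\bigr).
\end{equation}
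Consequently
\begin{equation}\label{cong}
Z_{B,i}\equiv hZ_{A,i}\pmod{x^\beta},
\end{equation}
which is to be read as an equality if $\beta=\infty$.
\end{lem}
Proof: By Cramer's rule $r_{A,i}=\varphi_{A_i}/\varphi_A$, and the same holds for $B$. This gives the first assertion.

Let $M=(I-xA)^{-1}$ and let $e_i$ be the $i$-th coordinate vector. By the Schur complement formula, $M-Me_ie_i^tM/M_{ii}$ is the matrix $(I-xA_i)^{-1}$ with a zero row and column inserted in position $i$. Summing its entries gives
$$N_{A_i}=N_A-Z_{A,i}^2/r_{A,i}.$$
The same holds for $B$, and $N_{A_i}=N_{B_i}$. Hence
$$Z_{B,i}^2/r_{B,i}=Z_{A,i}^2/r_{A,i}+E,$$
and (\ref{square}) follows. Finally, $Z_{B,i}+hZ_{A,i}$ has constant term $2$ and is therefore invertible. Dividing $Z_{B,i}^2-h^2Z_{A,i}^2=h^2Er_{A,i}$ by it gives (\ref{cong}). Q.E.D.

\medskip
The factor $h$ in (\ref{cong}) does not depend on $i$. The rest of the argument exploits this.

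\section{Comparison of Walks}\label{comp}

In this section $A$ and $B$ satisfy the hypotheses of the Main Theorem. Put $m=\min(\alpha,\beta)$, so that $m\ge4L+2$. We assume that $m$ is finite, and we shall reach a contradiction.

By (\ref{cong}),
\begin{equation}\label{low}
(A^k\one)_i=(B^k\one)_i\qquad(k<m,\ i\le n-L).
\end{equation}

\begin{defn}
A nonzero real polynomial $f$ of degree at most $4L+1$ is \emph{admissible} if the last $L$ coordinates of $f(A)\one$ and of $f(B)\one$ are all zero.
\end{defn}

If $f=\sum_bf_bX^b$ is admissible, then (\ref{low}) shows that $f(A)\one=f(B)\one$. Call this vector $y_f$. Since $A$ and $B$ are symmetric,
\begin{equation}\label{test}
(y_f,\,B^a\one-A^a\one)=\sum_bf_bE_{a+b}\qquad(a\ge0).
\end{equation}
The left side involves only the indices $i\le n-L$, where Lemma \ref{card} applies. We evaluate (\ref{test}) for one admissible polynomial of large degree and one of small degree.

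\begin{lem}\label{large}
$\beta\ge m+2L+1$. In particular $\alpha=m$.
\end{lem}
Proof: We may assume that $\beta$ is finite. The polynomials of degree at most $4L+1$ form a space of dimension $4L+2$, and admissibility imposes $2L$ linear conditions. The solution space has dimension at least $2L+2$, so it is not contained in the space of polynomials of degree at most $2L$. Choose an admissible $f$ of degree $D\ge2L+1$.

Take $a=\beta-D$ in (\ref{test}); this is positive because $\beta\ge4L+2$. The right side equals $f_DE_\beta\ne0$. By (\ref{low}), the left side vanishes whenever $a<m$. Therefore $\beta-D\ge m$. Q.E.D.

\begin{lem}\label{small}
There is an admissible polynomial $f$ of degree at most $L$ with $y_f\ne0$.
\end{lem}
Proof: By counting dimensions, there is a nonzero $f$ of degree at most $L$ for which the last $L$ coordinates of $f(A)\one$ vanish. Since $2L<\beta$,
$$\|f(B)\one\|^2-\|f(A)\one\|^2=\sum_{a,b}f_af_bE_{a+b}=0 .$$
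The two vectors agree in their first $n-L$ coordinates, by (\ref{low}). So the last $L$ coordinates of $f(B)\one$ vanish too, and $f$ is admissible.

Suppose that $y_f=0$. Then the sequences $(A^k\one)_k$ and $(B^k\one)_k$ both satisfy the linear recurrence with characteristic polynomial $f$, whose order is less than $m$. Their first coordinates agree for $k<m$, and so do their coordinate sums. Hence both agree for all $k$, which means that $Z_{B,1}=Z_{A,1}$ and $E=0$. Now (\ref{cong}) gives $h=1$, so $m=\infty$. This is contrary to our assumption. Q.E.D.

\begin{thm}[Comparison Theorem]\label{compare}
Under the hypotheses of the Main Theorem, $\alpha=\beta=\infty$.
\end{thm}
Proof: Suppose that $m$ is finite, and take $f$ as in Lemma \ref{small}. Consider the series
$$g=(y_f,Z_A)=\sum_kx^k(y_f,A^k\one).$$
We have $\sum_bf_b(y_f,A^b\one)=\|y_f\|^2>0$, so the order $e$ of $g$ is at most $L$.

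The vector $y_f$ is supported on the indices $i\le n-L$. So (\ref{cong}) gives
$$(y_f,\,Z_B-Z_A)\equiv(h-1)\,g\pmod{x^\beta}.$$
By Lemma \ref{large}, the right side has order exactly $m+e$, and $m+e<\beta$. Thus the left side of (\ref{test}) is nonzero for $a=m+e$.

For this $a$, however, every index $a+b$ on the right side of (\ref{test}) is at most $m+2L$. By Lemma \ref{large} this is less than $\beta$, so the right side is zero. This is a contradiction. Q.E.D.

\section{Proof of the Main Theorem}\label{proofs}

By Theorem \ref{compare} we have $h=1$ and $E=0$, which is part 1. Then (\ref{cong}) gives $Z_{B,i}=Z_{A,i}$ for $i\le n-L$, which is part 2. If $P_\mu$ is the orthogonal projection onto $\ker(A-\mu I)$, then
$$Z_A=\sum_\mu\frac{P_\mu\one}{1-\mu x},$$
and there is a similar expansion for $B$. The functions $1/(1-\mu x)$ are linearly independent, so part 3 follows. Q.E.D.

\medskip
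\noindent\emph{The full deck.} We have
$$\sum_i\tr A_i=(n-1)\tr A,\qquad\sum_i\one^tA_i\one=(n-2)\,\one^tA\one+\tr A .$$
So for $L=0$ and $n\ge3$ the cards imply (\ref{mom}), and Theorem \ref{tutte} follows.

\medskip
\noindent\emph{An example.} For $L\ge3$, let $A$ be the disjoint union of the path $P_{L-1}$ and the cycle $C_{L+1}$. Let $B$ be the disjoint union of $P_L$ and $C_L$. Subscripts count vertices, so $n=2L$. In either graph, deleting a vertex of the cycle leaves $P_{L-1}\cup P_L$. Hence the graphs share $L=n-L$ cards.

Consider a sequence of $k<L$ steps $\pm1$ whose partial sums, including the empty sum, fill an interval of length $\rho$. It describes exactly $n-\rho$ walks in each graph, and these are closed exactly when the steps add up to zero. So the equations in (\ref{mom}) hold for $k\le L-1$. For $k=L$, the walks that go once around $C_L$ give $\tr B^L=\tr A^L+2L$. Thus (\ref{cosp}) fails.

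\medskip
\noindent\emph{Proof of Theorem \ref{onecard}.} Myrvold \cite{my} proved that two graphs on $n\ge7$ vertices that share $n-1$ cards have equally many edges. So each vertex $i<n$ has the same degree $d_i$ in both graphs. By summing degrees, so does vertex $n$. Thus $A\one=B\one$.

Let $\chi_s$ be the indicator vector of the vertices of degree $s$. The number of vertices of degree at least $s$ in the card $A_i$ is
$$|\{j\ne i:d_j\ge s\}|-(A\chi_s)_i .$$
Hence $(A\chi_s)_i=(B\chi_s)_i$ for $i<n$. Both vectors have coordinate sum $s\,\one^t\chi_s$, so
\begin{equation}\label{classes}
A\chi_s=B\chi_s\qquad\hbox{for every }s .
\end{equation}

We claim that $A^k\one=B^k\one$ for all $k$. This is clear if the graphs are regular. Otherwise, fix a degree $s\ne d_n$ that occurs. Let $k\ge2$, and suppose that the claim holds for all smaller exponents. Then $E_j=0$ for $j<k$. Also $E_k=0$, because $\one^tA^k\one=(A\one,A^{k-1}\one)$. So $\beta>k$, and (\ref{cong}) holds modulo $x^{k+1}$ for all $i<n$.

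By the induction hypothesis $Z_{B,i}\equiv Z_{A,i}\pmod{x^k}$. It follows that $h\equiv1+\delta x^k\pmod{x^{k+1}}$ for some $\delta$, and that
$$(B^k\one-A^k\one)_i=\delta\qquad(i<n).$$
The vector $\chi_s$ vanishes at $n$. So (\ref{classes}) and the induction hypothesis give
$$\delta\,\one^t\chi_s=(B\chi_s,B^{k-1}\one)-(A\chi_s,A^{k-1}\one)=0 .$$
Hence $\delta=0$. The last coordinates of $A^k\one$ and $B^k\one$ then agree as well, since $E_k=0$. This proves the claim.

Now $E=0$ and $Z_A=Z_B$, so (\ref{cong}) gives $h=1$, and (\ref{cosp}) holds. Finally, $A-B$ annihilates every $A^k\one$ and every $\chi_s$. If these span a space of dimension at least $n-1$, then $A-B$ has rank at most one. A symmetric matrix of rank at most one with zero diagonal is zero. Q.E.D.

\medskip
\noindent\emph{Proof of Corollary \ref{graphs}.} A walk of length at most $4L+1$ traces a connected subgraph with at most $4L+2$ vertices. So in case 1 the equations (\ref{mom}) hold, and the Main Theorem applies.

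We reduce case 2 to case 1. At least two cards are shared, so every vertex of $B$ lies in a shared card. Hence $B$ has maximum degree at most $\Delta+1$. Let $F$ be a connected graph with $p\le4L+2$ vertices. Let $\delta$ be the number of injective homomorphisms from $F$ to $B$, minus the number from $F$ to $A$. Let $\delta_i$ be the same difference for the maps whose image contains $i$.

Then $\sum_i\delta_i=p\delta$, and $\delta_i=\delta$ for $i\le n-L$. For every $i$, the degree bound gives $|\delta_i|\le p(\Delta+1)^{p-1}$. Therefore
$$(n-L-p)\,|\delta|\le Lp(\Delta+1)^{p-1}<n-5L-2\le n-L-p .$$
Since $\delta$ is an integer, it is zero, and we are in case 1.

Lastly, suppose that the shared card $C=A_i$ is controllable. Identify $B_i$ with $C$, and let $a$ and $b$ be the indicator vectors of the neighbors of $i$ in $A$ and in $B$. Block inversion gives
$$Z_{A,i}/r_{A,i}=1+x\,a^t(I-xC)^{-1}\one ,$$
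and similarly for $B$ and $b$. By Lemma \ref{card}, with $h=1$ and $E=0$, the left sides are equal. So $a-b$ is orthogonal to every $C^k\one$, and $a=b$. Q.E.D.

\medskip
\noindent\emph{Proof of Theorem \ref{scissors}.} Let $A$ and $B$ be hypomorphic and positive definite, with $n\ge3$. By the Main Theorem with $L=0$, they have the same characteristic polynomial, and $A^k\one=B^k\one$ for all $k$. By the Cayley--Hamilton theorem, $A^{-1}=q(A)$ and $B^{-1}=q(B)$ for a single polynomial $q$. Hence $A^{-1}\one=B^{-1}\one$, and Lemma \ref{cut} applies. This proves part 2.

For part 1, choose $\tau$ larger than the squared circumradii of both simplices. Let one of them have vertices $p_1,\dots,p_n\in\mathbb R^{n-1}$ and circumradius $\rho$, and move its circumcenter to the origin. The vectors $u_j=(p_j,\sqrt{\tau-\rho^2})$ form a basis $U$ of $\mathbb R^n$, and $\conv U$ is congruent to the simplex. Moreover
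$$(u_j,u_k)=\tau-\tfrac12\|p_j-p_k\|^2 .$$
Treat the other simplex in the same way. Since the facets are congruent in pairs, the two Gram matrices are hypomorphic. Now apply part 1 of Lemma \ref{cut}.

For part 3, take $\lambda$ so large that $A+\lambda I$ and $B+\lambda I$ are positive definite. They are the Gram matrices of two bases $U$ and $V$. The point $p=\sum y_ju_j$ is uniform on $\conv U$, and $\|p\|^2=y^tAy+\lambda y^ty$. Part 3 of Lemma \ref{cut}, for $f=1$ and for the powers $f(s)=s^k$, gives
$$\mathbb E\,(y^tAy+\lambda y^ty)^k=\mathbb E\,(y^tBy+\lambda y^ty)^k\qquad(k\ge0).$$
Both sides are polynomials in $\lambda$. Comparing coefficients, we see that the two pairs of random variables have the same mixed moments. They are bounded, so they have the same distribution. Q.E.D.

\end{document}
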